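# All Locally Optimal Lattice Quantizers Are Asymptotically Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice quantizer is locally optimal if no small change of its generator matrix reduces its normalized second moment (NSM). Agrell and Allen showed that such lattices have a white quantization error. Whiteness does not imply good performance, since the cubic lattice also has this property. We prove that in high dimensions, *every* locally optimal lattice is nearly as good as the best quantizer of any kind: its NSM is at most $(1+n^{-2/15+o(1)})/(2\pi e)$. Asymptotically, every local optimum therefore attains the full granular gain of 1.53 dB, and its error is Gaussian in the sense of relative entropy per dimension. The proof combines a second-order condition for local optimality, which bounds the mean square distance to the Voronoi facets from below, with an inequality valid for all lattices, which shows that few facets lie farther away than this bound. We also show that every white lattice with a larger NSM has a direction of quantifiably negative curvature, and that no barrier separates any lattice from the nearly optimal ones.

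## I. Introduction

Rounding a vector in $\mathbb R^n$ to the nearest point of a lattice is one of the basic operations of source coding and signal shaping [1], [2]. At high resolution, the quality of a lattice for this purpose is measured by its *normalized second moment* (NSM) $G$, which is the mean square error per dimension when the lattice has one point per unit volume. Scalar rounding gives $G=1/12$. No quantizer, whether a lattice or not, has $G$ below $1/(2\pi e)$. The ratio of these two numbers, 1.53 dB, is the most that can be gained by quantizing in many dimensions.

The optimal lattice has been determined only for $n\le4$, the last two cases being due to Barnes and Sloane [3] and to Liu [4]. For large $n$, Zamir and Feder [5], using an argument of Poltyrev, showed that the smallest NSM tends to $1/(2\pi e)$. The same limit is reached by random lattices, for which Ordentlich [6] obtained precise estimates, and by polar lattices [7]. These results concern the global optimum or specially constructed ensembles.

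In practice, many of the best known lattices were found by local search [8], [9]. A generator matrix is changed in small steps until the NSM stops decreasing. Since $G$ is not convex, the most one can expect from such a search is a *locally optimal* lattice. Local optimality has been verified for particular lattices, for example by Zimmermann [10]. The main general result is due to Agrell and Allen [11], who proved that the quantization error of every locally optimal lattice is white. Combined with the slicing theorem of Klartag and Lehec [12], whiteness bounds the NSM by an absolute constant. It cannot give a bound below $1/12$, because the cubic lattice $\mathbb Z^n$ is white.

This leaves open how bad a local optimum can be. The sphere-packing problem gives reason for pessimism. The lattice $D_n$ is a locally densest lattice packing for every $n\ge3$ [13], yet its density falls short of the best by a superexponential factor.

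In this paper, we show that the quantization problem has no such traps. There is an absolute constant $C$ such that every locally optimal lattice in any dimension $n\ge2$ satisfies

$$
\frac1{2\pi e}\le G\le\frac1{2\pi e}\Big(1+C\,n^{-2/15}(\log n)^{7/3}\Big). \tag{1}
$$

Zamir and Feder proved two properties of the globally optimal lattices: their error is white, and it is asymptotically Gaussian. The first was extended to local optima in [11], and (1) extends the second.

Two intermediate results may be of separate interest. The first is a simple second-order test for local optimality. It shows, for instance, that $D_n$ is not a locally optimal quantizer for any $n\ge8$. The second holds for every lattice: almost all of the Voronoi region is spanned by facets whose distance from the origin is at most about $1/\sqrt2$ times the root mean square error.

## II. Mathematical Preliminaries and Method

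*Notation:* Vectors are row vectors, $\langle x,y\rangle=xy^{\mathrm T}$, and $t_+=\max(t,0)$. The volume of a set $\Gamma$ is $|\Gamma|$, logarithms are natural unless a base is shown, and $h$ is differential entropy. The vector $Z$ is standard Gaussian in $\mathbb R^n$ and independent of all other random variables. Positive absolute constants are denoted by $C$ and $c$, and may change between occurrences. Throughout, $n\ge2$.

Let $\Lambda$ be a lattice with an invertible $n\times n$ generator matrix $B$. Its Voronoi region $\Omega$ consists of the points for which $0$ is a nearest lattice point, and has volume $V=|\det B|$. Let $X$ be uniform on $\Omega$. The mean square error, covariance matrix, and NSM are

$$
E=\mathbb E\|X\|^2,\qquad R=\mathbb E[X^{\mathrm T}X],\qquad G=\frac{E}{nV^{2/n}} .
$$

The error is *white* if $R=(E/n)I$. The lattice is *locally optimal* if $B$ is a local minimizer of $G$. The relative entropy of $X$ with respect to the Gaussian distribution with mean zero and covariance $(E/n)I$ equals

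$$
\frac n2\log\frac{2\pi eE}{n}-\log V=\frac n2\log(2\pi eG), \tag{2}
$$

which gives the lower bound in (1).

We use the two functions

$$
D(x)=\min_{\lambda\in\Lambda}\|x-\lambda\|^2,\qquad
f(x)=\|x\|^2-D(x)=\max_{\lambda\in\Lambda}\big(2\langle x,\lambda\rangle-\|\lambda\|^2\big). \tag{3}
$$

The function $D$ is periodic with respect to $\Lambda$, and $\nabla D(x)=2x$ in the interior of $\Omega$. The function $f$ is convex and nonnegative, and it vanishes on $\Omega$.

For every fixed $y$, the vector $X+y$ is uniform modulo $\Lambda$, so $\mathbb E D(X+y)=E$. Let $\mu$ be the covering radius and choose $y$ with $D(y)=\mu^2$. The triangle inequality gives $\mu\le\sqrt{D(X)}+\sqrt{D(y-X)}$. Taking expectations yields the known bound [14]

$$
\mu\le2\sqrt E . \tag{4}
$$

In particular, $D$ is Lipschitz with constant $2\mu\le4\sqrt E$.

Every facet of $\Omega$ has the form $\Phi_\lambda=\Omega\cap(\Omega+\lambda)$ for a lattice vector $\lambda$, which we call a *facet vector*. The facet lies in the hyperplane $2\langle x,\lambda\rangle=\|\lambda\|^2$, and we denote its area by $S_\lambda$. Write $X=\rho W$, where $W$ is on the boundary of $\Omega$ and $0<\rho\le1$. Let $L$ be the facet vector for which $W\in\Phi_L$. Dividing $\Omega$ into pyramids with apex $0$ shows that

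$$
\Pr\{L=\lambda\}=\frac{\|\lambda\|S_\lambda}{2nV}. \tag{5}
$$

Given $L$, the point $W$ is uniform on $\Phi_L$. The variable $\rho$ is independent of $(W,L)$ and has density $n\rho^{n-1}$. For random lattices, Novaga and Song [15] study facet distances with the same weighting, in connection with surface area.

The central quantity in this paper is the scale-invariant random variable

$$
\ell=\frac{\|L\|^2}{2E}. \tag{6}
$$

Since $\|L\|/2\le\|W\|\le\mu$, (4) gives $0<\ell\le8$.

**Proposition 1.** *For any lattice, the following hold.*

*(a) The pairs $(W,L)$ and $(W-L,-L)$ have the same distribution.*

*(b) $\mathbb E\|W\|^2=(n+2)E/n$.*

*(c) For every smooth vector field $z$,*

$$
\mathbb E\operatorname{div}z(X)=n\,\mathbb E\frac{\langle z(W)-z(W-L),L\rangle}{\|L\|^2}.
$$

*(d) Let $\Gamma$ be a convex body and $u$ a real function. If $2\langle x,\lambda\rangle\le(1+u(\lambda))\|\lambda\|^2$ for all $x\in\Gamma$ and all facet vectors $\lambda$, then $|\Gamma|\le V\exp(n\,\mathbb Eu(L))$.*

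*Proof:* Part (a) follows from $\Phi_\lambda-\lambda=\Phi_{-\lambda}$, and (b) from $\mathbb E\rho^2=n/(n+2)$. By the divergence theorem and (5),

$$
\mathbb E\operatorname{div}z(X)=2n\,\mathbb E\big[\langle z(W),L\rangle/\|L\|^2\big].
$$

Averaging this expression with its image under (a) gives (c). For (d), Minkowski's first inequality [16, Th. 7.2.1] states that

$$
V^{1-1/n}|\Gamma|^{1/n}\le\frac1n\sum_\lambda S_\lambda\max_{x\in\Gamma}\frac{\langle x,\lambda\rangle}{\|\lambda\|},
$$

where the sum is over the facet vectors. By (5), the right-hand side is at most $V(1+\mathbb Eu(L))\le V\exp(\mathbb Eu(L))$. ∎

We need two further published results. The first is the entropy power inequality [17, Ch. 17]: for $\tau>0$,

$$
e^{2h(X+\sqrt\tau Z)/n}\ge e^{2h(X)/n}+2\pi e\tau . \tag{7}
$$

The second concerns sublattices. The determinant of a sublattice is the volume of its fundamental cell within its own span.

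**Theorem 2** (Regev and Stephens-Davidowitz [18, Th. 1.2 and Sec. 1.1]). *Suppose that every nonzero sublattice of a $k$-dimensional lattice has determinant at least $1$. Then the sum of $\exp(-100\pi(\log k+2)^2\|\lambda\|^2)$ over the nonzero lattice vectors is at most $1/2$. If in addition the lattice itself has determinant $1$, then its covering radius is at most $4\sqrt k(\log k+10)$.*

The proof of (1) has three steps. In Sec. III, we show that local optimality forces $\mathbb E\ell\ge1$. In Sec. IV, we show that for any lattice, $\ell$ rarely exceeds $1$ by much. Together, these facts confine $\ell$ to a small neighborhood of $1$ with high probability. In Sec. V, we add Gaussian noise to $X$ and bound the resulting entropy from above in terms of $\ell$, and from below by (7). The comparison bounds $G$.

## III. Locally Optimal Lattices

Let $A$ be a symmetric matrix with zero trace, and let $\Lambda_s$ be the lattice generated by $Be^{sA/2}$. All these lattices have the same volume. Set $U=W-L/2$, so that $\langle U,L\rangle=0$, and define

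$$
q(A)=\frac{\operatorname{tr}(A^2R)}{2E}-\frac nE\,\mathbb E\frac{\langle UA,L\rangle^2}{\|L\|^2}.
$$

**Theorem 3.** *For fixed $\Lambda$ and $A$, as $s\to0$,*

$$
\frac{G(\Lambda_s)}{G(\Lambda)}\le1+s\,\frac{\operatorname{tr}(AR)}E+s^2q(A)+O(|s|^3). \tag{8}
$$

*If $\{A_j\}$ is an orthonormal basis of the symmetric matrices with zero trace, under the inner product $\operatorname{tr}(AA')$, then*

$$
\sum_jq(A_j)=\frac n4\left(\mathbb E\ell-\frac{(n+1)(n+2)}{n^2}\right). \tag{9}
$$

*Proof:* Let $M=e^{sA}$. The vector $Xe^{sA/2}$ is uniform on a fundamental cell of $\Lambda_s$. We quantize it to the closer of the two lattice points $0$ and $Le^{sA/2}$, which cannot be better than choosing the closest of all. Hence

$$
E(\Lambda_s)\le\mathbb E[XMX^{\mathrm T}]-\mathbb E\big(2XML^{\mathrm T}-LML^{\mathrm T}\big)_+ . \tag{10}
$$

The first term is $E+s\operatorname{tr}(AR)+\tfrac12s^2\operatorname{tr}(A^2R)+O(|s|^3)$.

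For the second term, put $r=1-\rho$. The expression in parentheses equals $\alpha-\beta r$, where

$$
\alpha=2UML^{\mathrm T}=2s\langle UA,L\rangle+O(s^2),\qquad
\beta=2WML^{\mathrm T}=\|L\|^2+O(|s|).
$$

The error terms are uniform, because $W$ is bounded and $L$ takes finitely many nonzero values. Integrating over $r$ for fixed $(W,L)$ gives

$$
\int_0^1(\alpha-\beta r)_+\,n(1-r)^{n-1}dr
=\frac{n\alpha_+^2}{2\beta}+O(|s|^3)
=\frac{2n\,(s\langle UA,L\rangle)_+^2}{\|L\|^2}+O(|s|^3).
$$

The symmetry in Proposition 1(a) fixes $U$ and reverses $L$. The expectation of the last expression is therefore $ns^2\,\mathbb E[\langle UA,L\rangle^2/\|L\|^2]+O(|s|^3)$. Dividing (10) by $E$ proves (8).

The basis has $(n+2)(n-1)/2$ elements. The matrix $\sum_jA_j^2$ does not depend on the choice of basis, so it commutes with all orthogonal matrices and equals $(n+2)(n-1)I/(2n)$. Next, $\langle UA,L\rangle$ is the inner product of $A$ with $(U^{\mathrm T}L+L^{\mathrm T}U)/2$. Since $\langle U,L\rangle=0$, this matrix has zero trace and squared norm $\|U\|^2\|L\|^2/2$. Thus

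$$
\sum_jq(A_j)=\frac{(n+2)(n-1)}{4n}-\frac n{2E}\,\mathbb E\|U\|^2 .
$$

Finally, $\|U\|^2=\|W\|^2-\|L\|^2/4$, so Proposition 1(b) gives $\mathbb E\|U\|^2=(n+2)E/n-E\,\mathbb E\ell/2$. Substituting this proves (9). ∎

Summing second derivatives over all directions is a known technique for other functions on the space of lattices, such as the Epstein zeta function [19], [20]. Here, it adds a second condition to the one found in [11].

**Corollary 4.** *Every locally optimal lattice has a white quantization error and satisfies*

$$
\mathbb E\ell\ge\frac{(n+1)(n+2)}{n^2}>1 . \tag{11}
$$

*Proof:* The left-hand side of (8) is at least $1$ for all small $s$ of either sign. Hence $\operatorname{tr}(AR)=0$ and $q(A)\ge0$ for every $A$. The first condition makes $R$ a multiple of $I$, which is [11, Th. 2]. The second, together with (9), gives (11). ∎

Tab. I tests (11) on some classical lattices, using their known second moments [1, Ch. 21]. All of them are white, so the first-order condition does not distinguish between them. In each case, the facet vectors are the shortest nonzero vectors, so $\ell$ is constant.

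**Table I.** The second-order condition for some white lattices.

| Lattice | $\lVert L\rVert^2$ | $E$ | $\ell$ | $(n+1)(n+2)/n^2$ | (11) holds |
|---|---|---|---|---|---|
| $A_2$ | 1 | 5/36 | 3.600 | 3.000 | yes |
| $\mathbb Z^3$ | 1 | 1/4 | 2.000 | 2.222 | no |
| $D_4$ | 2 | 13/30 | 2.308 | 1.875 | yes |
| $D_8$ | 2 | 13/18 | 1.385 | 1.406 | no |
| $E_8$ | 2 | 929/1620 | 1.744 | 1.406 | yes |

In general, $D_n$ has $E=n/12+1/(2n+2)$ and $\ell=1/E<12/n$. Hence (11) also fails for $D_n$ whenever $n\ge9$.

## IV. Facets of Arbitrary Lattices

The two nearest lattice points $0$ and $L$ give the error vectors $W$ and $W-L$, whose inner product is $\|W\|^2-E\ell$. For $\|W\|^2$ near $E$, the event $\ell>1$ thus means that these vectors form an obtuse angle. In this section, we show that markedly obtuse angles are rare in every lattice. The statement was suggested by Talagrand's positivity principle for spin glasses [21], although the proof is different.

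We first estimate how far a slight dilation moves $X$ out of $\Omega$, as measured by $f$.

**Lemma 5.** *Let $\Lambda$ be any lattice, scaled so that $E=n$. For all $\kappa>0$ and $t>0$,*

$$
\mathbb Ef\big((1+\kappa)X\big)\le\kappa n\Big(2+\kappa+t+2\kappa\sqrt{n/t}\Big). \tag{12}
$$

*Proof:* Let $a=1+\kappa$. For $s\ge0$, define

$$
D_s(y)=\mathbb ED(y+\sqrt sZ),\qquad f_s(y)=\mathbb Ef(y+\sqrt sZ)=\|y\|^2+ns-D_s(y).
$$

For $s>0$, the function $f_s$ is smooth and convex, and satisfies the heat equation $\partial_sf_s=\frac12\Delta f_s$. Since $D_s$ is periodic,

$$
\nabla f_s(y-\lambda)=\nabla f_s(y)-2\lambda\qquad\text{for all }\lambda\in\Lambda . \tag{13}
$$

Let $\varphi(s)=\mathbb Ef_s(aX)$. This function is continuous for $s\ge0$, and $\varphi(0)$ is the quantity to be bounded. We show that $\varphi$ grows at a definite rate, and then estimate $\varphi(t)$.

Fix $s>0$ and set $z(x)=\frac12\nabla f_s(ax)$. The heat equation gives $\mathbb E\operatorname{div}z(X)=a\varphi'(s)$. Since $a(W-L)=(aW-\kappa L)-L$, (13) gives

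$$
z(W)-z(W-L)=L+\tfrac12\big[\nabla f_s(aW)-\nabla f_s(aW-\kappa L)\big].
$$

By convexity, the bracket has a nonnegative inner product with $L$. Proposition 1(c) therefore yields $a\varphi'(s)\ge n$. Integrating from $0$ to $t$, we obtain

$$
\varphi(0)\le\varphi(t)-\frac{nt}a\le a^2n+\kappa nt-\mathbb ED_t(aX). \tag{14}
$$

It remains to bound the last term. For a unit vector $v$, Gaussian integration by parts gives

$$
\partial_v^2D_t(y)=t^{-1/2}\,\mathbb E\big[\partial_vD(y+\sqrt tZ)\,\langle Z,v\rangle\big].
$$

Since $D$ has Lipschitz constant at most $4\sqrt n$, this is at most $4\sqrt{n/t}$ in absolute value. By Taylor's theorem,

$$
D_t(aX)\ge D_t(X)+\kappa\langle\nabla D_t(X),X\rangle-2\kappa^2\sqrt{n/t}\,\|X\|^2 .
$$

The first term has mean $n$. The second has a nonnegative mean. To see this, recall that $X=\frac12\nabla D(X)$ almost surely, and let $c_\omega$ be the Fourier coefficients of $D$, indexed by the dual lattice. Parseval's identity gives

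$$
\mathbb E\langle\nabla D_t(X),\nabla D(X)\rangle=\sum_\omega4\pi^2\|\omega\|^2e^{-2\pi^2t\|\omega\|^2}|c_\omega|^2\ge0 .
$$

Hence $\mathbb ED_t(aX)\ge n-2\kappa^2n\sqrt{n/t}$. Substituting this into (14) proves (12). ∎

A point on the facet $\Phi_L$ has $f((1+\kappa)W)\ge2\kappa n\ell$, whereas the right-hand side of (12) is close to $2\kappa n$ for suitable $\kappa$ and $t$. This suggests that $\ell$ is seldom much larger than $1$. Minkowski's inequality makes the comparison precise.

**Theorem 6.** *Let $\varepsilon=n^{-1/5}$ and $\delta_n=3\varepsilon+16\varepsilon\log(4/\varepsilon)$. Every $n$-dimensional lattice satisfies*

$$
\mathbb E(\ell-1)_+\le\delta_n . \tag{15}
$$

*Proof:* Scale the lattice so that $E=n$. Choose $\kappa=\varepsilon^4$ and $t=\varepsilon$, and let $a=1+\kappa$. Then $\kappa n=1/\varepsilon$ and $\kappa\sqrt{n/t}=\varepsilon$, so Lemma 5 gives $\mathbb Ef(aX)\le2\kappa n(1+2\varepsilon)$.

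Let $w=2\kappa n(1+3\varepsilon)$, and consider the convex body

$$
\Gamma=\{x\in\Omega:f(ax)\le w\}.
$$

Since $f\ge0$, Markov's inequality gives

$$
\frac{|\Gamma|}V\ge1-\frac{1+2\varepsilon}{1+3\varepsilon}\ge\frac\varepsilon4 . \tag{16}
$$

Every $x\in\Gamma$ satisfies both $2\langle x,\lambda\rangle\le\|\lambda\|^2$ and $2a\langle x,\lambda\rangle\le\|\lambda\|^2+w$. Proposition 1(d) therefore applies with

$$
u(\lambda)=-\frac1a\left(\kappa-\frac w{\|\lambda\|^2}\right)_+ .
$$

Using $\|L\|^2=2n\ell$, $a\le2$, and $\ell\le8$, we find

$$
u(L)=-\frac{\kappa}{a\ell}(\ell-1-3\varepsilon)_+\le-\frac\kappa{16}(\ell-1-3\varepsilon)_+ .
$$

Consequently,

$$
\frac{|\Gamma|}V\le\exp\left(-\frac{\mathbb E(\ell-1-3\varepsilon)_+}{16\varepsilon}\right).
$$

Comparison with (16) gives $\mathbb E(\ell-1-3\varepsilon)_+\le16\varepsilon\log(4/\varepsilon)$, which implies (15). ∎

## V. Upper Bound

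For a locally optimal lattice, (11) and (15) leave only a small probability for short facet vectors. To limit their influence, we need to know that a Gaussian vector fits into a moderate multiple of $\Omega$. Let

$$
\|y\|_\Omega=\max_{\lambda\in\Lambda\setminus\{0\}}\frac{2\langle y,\lambda\rangle}{\|\lambda\|^2}
$$

be the norm whose unit ball is $\Omega$, and define

$$
r_0=301(\log n+10)^2,\qquad b=r_0\sqrt{\log_2n}.
$$

The following lemma is an application of Theorem 2. It only requires the error to be approximately white.

**Lemma 7.** *Suppose that $E=n$ and that all eigenvalues of $R$ are at least $1/2$. Then $G\le36(\log n+10)^2$, and*

$$
\mathbb E\big(\|Z\|_\Omega-b\big)_+\le b/n . \tag{17}
$$

*Proof:* Let $\vartheta$ be the minimum of $(\det\Lambda')^{1/\operatorname{rank}\Lambda'}$ over all nonzero sublattices $\Lambda'$. Let $\Lambda_1$ be a sublattice that attains it, and let $k$ be its rank. By minimality, $\Lambda_1$ contains all lattice points in its span.

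We claim that $E(\Lambda_1)\ge k/2$. This is clear if $k=n$. Otherwise, in suitable coordinates, $\Lambda$ has a generator matrix

$$
\begin{bmatrix}B_1&0\\H&B_2\end{bmatrix},
$$

where $B_1$ generates $\Lambda_1$ and $B_2$ generates the projection $\Lambda_2$ of $\Lambda$ onto the last $n-k$ coordinates. Quantizing first in $\Lambda_2$ and then in a translate of $\Lambda_1$ shows that $E\le E(\Lambda_1)+E(\Lambda_2)$ [11, Lemma 6]. Write $X=[X_1\;X_2]$ accordingly. Then $X_2$ is uniform modulo $\Lambda_2$, so $\mathbb E\|X_2\|^2\ge E(\Lambda_2)$. Hence $E(\Lambda_1)\ge\mathbb E\|X_1\|^2\ge k/2$, as claimed.

The second part of Theorem 2 applies to $\Lambda_1/\vartheta$. Since the mean square error is at most the squared covering radius,

$$
k/2\le E(\Lambda_1)\le16k(\log n+10)^2\vartheta^2 .
$$

Thus $1/\vartheta\le6(\log n+10)$. The bound on $G$ follows from $G=V^{-2/n}\le\vartheta^{-2}$.

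The first part of Theorem 2, applied to $\Lambda/\vartheta$, now gives $\sum_{\lambda\ne0}e^{-r_0^2\|\lambda\|^2/8}\le1/2$, because $6\sqrt{800\pi}<301$. For $r\ge r_0$, the union bound and the Gaussian tail bound yield

$$
\Pr\{\|Z\|_\Omega>r\}\le\sum_{\lambda\ne0}e^{-r^2\|\lambda\|^2/8}
\le\Big(\sum_{\lambda\ne0}e^{-r_0^2\|\lambda\|^2/8}\Big)^{(r/r_0)^2}\le2^{-(r/r_0)^2}.
$$

Since $b\ge r_0$, the left-hand side of (17) is at most

$$
\int_b^\infty\frac rb\,2^{-(r/r_0)^2}dr=\frac{r_0^2}{2nb\log2}\le\frac bn .\qquad∎
$$

We can now bound the NSM of any lattice that satisfies the two conditions of Corollary 4 approximately.

**Theorem 8.** *There is an absolute constant $C_0\ge1$ with the following property. Suppose that all eigenvalues of $R$ are at least $E/(2n)$, and that $\mathbb E\ell\ge1-\zeta$ for some $\zeta\ge0$. If*

$$
\tau=\big(b(\delta_n+\zeta)\big)^{2/3}
$$

*is at most $1$, then $2\pi eG\le1+C_0\tau$.*

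*Proof:* Scale the lattice so that $E=n$, and let $\delta=\delta_n+\zeta$. Since $\tau^{3/2}=b\delta$, $b\ge1$, and $\delta\ge n^{-1/5}$, we have

$$
\delta\le\tau,\qquad n\tau^3\ge1 . \tag{18}
$$

By Theorem 6,

$$
\mathbb E(1-\ell)_+=\mathbb E(\ell-1)_++1-\mathbb E\ell\le\delta . \tag{19}
$$

We estimate the entropy of $Y=X+\sqrt\tau Z$ with the help of the function

$$
g(y)=\max_{\lambda\ne0}\frac{(2\langle y,\lambda\rangle-\|\lambda\|^2)_+}{\psi(\lambda)},\qquad
\psi(\lambda)=\min\Big(n,\frac b{\sqrt\tau}\|\lambda\|^2\Big).
$$

This requires the volumes of its sublevel sets and its mean at $Y$.

*Sublevel sets.* For $r\ge0$, the convex body $\Gamma_r=\{y:g(y)\le r\}$ satisfies the hypothesis of Proposition 1(d) with $u(\lambda)=r\psi(\lambda)/\|\lambda\|^2$. Here

$$
\frac{\psi(L)}{\|L\|^2}=\min\Big(\frac1{2\ell},\frac b{\sqrt\tau}\Big).
$$

If $\ell\ge1/2$, this is at most $1/2+(1-\ell)_+$. By (19), the event $\ell<1/2$ has probability at most $2\delta$. Hence

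$$
\mathbb E\frac{\psi(L)}{\|L\|^2}\le\frac12+\delta+\frac{2b\delta}{\sqrt\tau}\le\frac12+3\tau ,
$$

and therefore

$$
|\Gamma_r|\le V\exp\big(nr(\tfrac12+3\tau)\big). \tag{20}
$$

*Mean value.* Considering the two possible values of $\psi$ gives

$$
g(y)\le\max\Big(\frac{f(y)}n,\ \frac{\sqrt\tau}b(\|y\|_\Omega-1)_+\Big).
$$

Since $\|Y\|_\Omega\le1+\sqrt\tau\|Z\|_\Omega$, it follows that

$$
g(Y)\le\tau+\frac{|f(Y)-n\tau|}n+\frac\tau b\big(\|Z\|_\Omega-b\big)_+ . \tag{21}
$$

By (3) and $D(X)=\|X\|^2$,

$$
f(Y)-n\tau=2\sqrt\tau\langle X,Z\rangle+\tau(\|Z\|^2-n)-\big(D(Y)-D(X)\big).
$$

The first two terms have root mean square values $2\sqrt{n\tau}$ and $\tau\sqrt{2n}$. For the third, write

$$
D(Y)-D(X)=\sqrt\tau\int_0^1\big\langle\nabla D(X+s\sqrt\tau Z),Z\big\rangle\,ds .
$$

For each $s$ and each fixed value of $Z$, the gradient is distributed as $2X$. The root mean square value of the third term is thus at most $2\sqrt{n\tau}$. Altogether, $\mathbb E|f(Y)-n\tau|\le6\sqrt{n\tau}$. Combining this with (17), (18), and (21) gives

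$$
\mathbb Eg(Y)\le\tau+6\sqrt{\tau/n}+\tau/n\le\tau+7\tau^2 . \tag{22}
$$

*Entropy.* Let $\theta=n(\frac12+4\tau)$. By (20),

$$
\int_{\mathbb R^n}e^{-\theta g(y)}dy=\int_0^\infty\theta e^{-\theta r}|\Gamma_r|\,dr\le\frac{V\theta}{n\tau}\le\frac{5V}\tau .
$$

The relative entropy of $Y$ with respect to the density proportional to $e^{-\theta g}$ is nonnegative, so

$$
h(Y)\le\theta\,\mathbb Eg(Y)+\log V+\log(5/\tau).
$$

We insert (22) and use $\log(5/\tau)\le5/\tau\le5n\tau^2$, which follows from (18). This yields

$$
\frac2n\big(h(Y)-\log V\big)\le\tau(1+8\tau)(1+7\tau)+10\tau^2\le\tau+81\tau^2 .
$$

On the other hand, $h(X)=\log V$ and $G=V^{-2/n}$. By (7), the left-hand side is at least $\log(1+2\pi eG\tau)$. Hence

$$
2\pi eG\,\tau\le e^{\tau+81\tau^2}-1\le\tau+C_0\tau^2
$$

for an absolute constant $C_0$ and all $\tau\le1$. Dividing by $\tau$ completes the proof. ∎

The main result follows.

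**Theorem 9.** *There is an absolute constant $C$ such that every locally optimal lattice in dimension $n\ge2$ satisfies*

$$
1\le2\pi eG\le1+C\,n^{-2/15}(\log n)^{7/3}.
$$

*Proof:* The lower bound follows from (2). By Corollary 4, the assumptions on $R$ and $\ell$ in Theorem 8 hold with $\zeta=0$. Since $b\le C(\log n)^{5/2}$ and $\delta_n\le Cn^{-1/5}\log n$, we have $\tau\le Cn^{-2/15}(\log n)^{7/3}$. This proves the upper bound whenever $\tau\le1$. In the finitely many remaining dimensions, $G$ is bounded by Lemma 7, and it suffices to increase $C$. ∎

## VI. Consequences for Lattice Design

Theorem 9 shows that all local optima in a high dimension look alike in two respects.

**Corollary 10.** *For a locally optimal lattice, the relative entropy per dimension between the quantization error and white Gaussian noise of the same power is at most $Cn^{-2/15}(\log n)^{7/3}$. Moreover, $\mathbb E|\ell-1|\le2\delta_n$.*

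*Proof:* The first claim follows from (2) and Theorem 9. The second follows by adding (15) and (19), with $\zeta=0$. ∎

The theorem also excludes whole families from being locally optimal. The NSMs of $A_n$, $A_n^*$, $D_n$, and $D_n^*$ all tend to $1/12$ [1, Ch. 21]. Each of these families therefore contains only finitely many locally optimal lattices.

At a white lattice, the gradient of $G$ vanishes and gives no direction for improvement. The next result shows that if the lattice is not nearly optimal, then there is a second-order direction, with a curvature that deteriorates only logarithmically with $n$.

**Corollary 11.** *There are absolute constants $C$ and $c$ with the following property. Suppose that all eigenvalues of $R$ are at least $E/(2n)$, and that $2\pi eG\ge1+\eta$, where $Cn^{-2/15}(\log n)^{7/3}\le\eta\le1$. Then there is a symmetric matrix $A$ with $\operatorname{tr}A=0$ and $\operatorname{tr}A^2=n$ such that, for all sufficiently small $s>0$,*

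$$
\frac{G(\Lambda_s)}{G(\Lambda)}\le1-\frac{c\,\eta^{3/2}}{(\log n)^{5/2}}\,s^2 .
$$

*Proof:* Let $\zeta=(\eta/(2C_0))^{3/2}/(2b)$. If $C$ is large enough, then $\delta_n\le\zeta$, so the number $\tau$ in Theorem 8 is at most $\eta/(2C_0)$. The conclusion of that theorem would contradict $2\pi eG\ge1+\eta$. Hence $\mathbb E\ell<1-\zeta$.

The sum in (9) is then below $-n\zeta/4$, and it has at most $n^2$ terms. Some $A_j$ thus has $q(A_j)\le-\zeta/(4n)$. Take $A=\pm\sqrt n\,A_j$, with the sign for which $\operatorname{tr}(AR)\le0$. Then $q(A)\le-\zeta/4$, and (8) gives $G(\Lambda_s)/G(\Lambda)\le1-\zeta s^2/8$ for small $s>0$. ∎

Lastly, no starting point is separated from the good lattices by a barrier.

**Corollary 12.** *For any lattice $\Lambda$ and any $\eta>0$, there is a continuous path of lattices from $\Lambda$ to a lattice satisfying (1), along which the NSM stays below $G(\Lambda)+\eta$.*

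*Proof:* We work in the manifold of lattices with $V=1$, on which $G$ is continuous. Let $\lambda$ be a shortest nonzero vector of such a lattice. By (4), its Voronoi region lies in a ball of radius $2\sqrt{nG}$. It also lies in a slab of width $\|\lambda\|$, so $1\le\|\lambda\|(4\sqrt{nG})^{n-1}$. By Mahler's compactness criterion, the sublevel sets of $G$ are therefore compact.

Let $\Theta$ be the connected component containing $\Lambda$ of the open set where $G<G(\Lambda)+\eta$. It is open and path connected, and its closure is compact. The minimum of $G$ on this closure is at most $G(\Lambda)$, so it is attained in $\Theta$ itself. The minimizer is locally optimal, and Theorem 9 applies to it. ∎

## VII. Conclusions

In high dimensions, local optimality is enough to guarantee the full granular gain. The worst locally optimal lattice and the best quantizer of any kind have NSMs whose ratio tends to one. Unlike earlier proofs that lattices approach $1/(2\pi e)$, the argument involves neither an ensemble nor a construction. It relies only on the covariance of the error and on the mean square length of the facet vectors.

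The result is asymptotic. Our constants are large, and Theorem 9 gives no useful numerical bound in the dimensions tabulated in [11], although the test (11) applies in every dimension. The exponent $2/15$ is unlikely to be sharp. For the globally optimal lattice, $2\pi eG-1$ is of order $(\log n)/n$ [5], [6], and we do not know whether this holds for all local optima. Nor have we bounded the number of steps that a local search needs. A version of Corollary 11 with a guaranteed step length would be a natural way to obtain such a bound.
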